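\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=black]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\varepsilon}
\renewcommand{\div}{\mathrm{div}\,}

\title[A short proof of generic non-existence]{A short proof of generic non-existence \\ for the continuity equation}
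\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cianfrocca and Modena proved that, for a Baire generic vector field in $L^1_tL^q_x$, $q<\infty$, no nonzero initial datum admits a local solution of the continuity equation in $L^\infty_tL^{q'}_x$. We prove this theorem in about a page, by inserting one explicit test function in the weak formulation. The proof uses neither flows nor compactness. It also covers $q=\infty$ and gives an explicit bounded example. We then give short proofs of the two companion theorems of the same authors, on the residuality of uniqueness and on the density of counterexamples to uniqueness.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the typical behavior, in the sense of Baire, of the continuity equation driven by a rough vector field $u:[0,T]\times\T^d\to\R^d$, where $\T^d=\R^d/\Z^d$ and $0<T<\infty$. Its main purpose is to give a simple proof of the non-existence theorem of Cianfrocca and Modena \cite[Theorem 1]{CM}. We also shorten the proofs of their other two theorems. Theorems \ref{thm:ex}, \ref{thm:un} and \ref{thm:den} below are numbered as in \cite{CM}.

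\subsection{Residuality results}

Let $q\in[1,\infty]$, let $q'$ be the conjugate exponent, and let $u\in L^1_tL^q_x:=L^1(0,T;L^q(\T^d;\R^d))$. As usual, the elements of such mixed-norm spaces are measurable functions of $(t,x)$. We study the Cauchy problem
\begin{equation}\label{eq:PDE}
\partial_t\rho+\div(\rho u)=0,\qquad \rho|_{t=0}=\bar\rho\in L^{q'}(\T^d),
\end{equation}
and we write
\[
L_u\varphi:=\partial_t\varphi+u\cdot\nabla\varphi .
\]
A \emph{local solution} of \eqref{eq:PDE} on $[0,\tau)$, where $0<\tau\le T$, is a function $\rho\in L^\infty_{\rm loc}([0,\tau);L^{q'}(\T^d))$, of arbitrary sign, such that
\begin{equation}\label{eq:weak}
\int_0^\tau\!\!\int_{\T^d}\rho\,L_u\varphi\,dx\,dt+\int_{\T^d}\bar\rho(x)\varphi(0,x)\,dx=0
\end{equation}
for every $\varphi\in C^1_c([0,\tau)\times\T^d)$. A subset of a metric space is \emph{residual} if it contains a countable intersection of dense open sets, and \emph{meager} if its complement is residual.

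\subsubsection{Existence of local solutions}

Let $\D_q(u)$ be the set of data $\bar\rho\in L^{q'}(\T^d)$ for which \eqref{eq:PDE} has a local solution on some interval $[0,\tau)$. This set always contains $0$, and it is all of $L^{q'}(\T^d)$ if $\div u$ is bounded. The main theorem says that typically it contains nothing but $0$.

\begin{maintheorem}[Residuality of non-existence]\label{thm:ex}
For every $q\in[1,\infty]$,
\[
\E_q:=\big\{u\in L^1_tL^q_x\,:\,\D_q(u)\neq\{0\}\big\}
\]
is a meager subset of $L^1_tL^q_x$.
\end{maintheorem}

For $q<\infty$ this is \cite[Theorem 1]{CM}. Our proof rests on two observations about the unit vector field $v_n$ that points towards the nearest hyperplane $\{x_1=k/n\}$, $k\in\Z$.
\begin{enumerate}
\item The transport equation $L_{v_n}\chi=0$ has an explicit Lipschitz solution which equals $1$ at time $0$ and vanishes from time $1/n$ on. If $u$ is close to $v_n$ during $[0,1/n]$, then testing \eqref{eq:weak} with $\psi(x)\chi(t,x)$ shows that $\int\bar\rho\,\psi$ is small.
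\item Overwriting an arbitrary field by $v_n$ during $[0,1/n]$ is a small perturbation in $L^1_tL^q_x$ when $n$ is large. So a generic field is close to $v_n$ during $[0,1/n]$ for infinitely many $n$.
\end{enumerate}

\subsubsection{Uniqueness of solutions}

\begin{definition}
We denote by $\U_q$ the set of $u\in L^1_tL^q_x$ such that, for every $\tau\in(0,T]$ and every $\bar\rho\in L^{q'}(\T^d)$, problem \eqref{eq:PDE} has at most one local solution on $[0,\tau)$.
\end{definition}

\begin{maintheorem}[Residuality of uniqueness]\label{thm:un}
Let $q\in[1,\infty)$, and let $\X\subseteq L^1_tL^q_x$ carry a distance such that $\|u-v\|_{L^1_tL^q_x}\le d_\X(u,v)$ for all $u,v\in\X$. Then $\U_q\cap\X$ is a countable intersection of open subsets of $(\X,d_\X)$. In particular, it is residual as soon as it is dense.
\end{maintheorem}

\subsubsection{Comments on the literature}

The only earlier proof of Theorem \ref{thm:ex} that we know is the original one \cite[Sections 2 and 3]{CM}. There $\E_q$ is covered by a four-parameter family of sets. These sets are shown to be closed by means of a weak* equicontinuity estimate and the Ascoli--Arzel\`a theorem. To show that they have empty interior, the authors construct a smooth radial sink, estimate the Jacobian of its flow, rescale it, deduce an inflation of the $L^{q'}$ norm, and transplant the result near any smooth field by composing flows.

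The idea of compressing the mass onto a fine periodic array of sinks is theirs, and we keep it. However, we need none of the steps just listed: the residual set is written down directly, and no solution is ever constructed or passed to the limit. This is also why $q=\infty$ is allowed, although smooth fields cannot inflate the $L^1$ norm. The longer argument has a by-product that ours lacks, namely norm inflation under smooth, uniformly small perturbations.

The ingredients of our proof have classical origins. Lipschitz solutions of a transport equation that vanish at the final time are the \emph{exceptional solutions} of Bouchut and James \cite{BJ}. Their model case is a function of $t+|x|$ for the field $-\mathrm{sgn}\,x$, and our $\chi$ is a periodic version of it. The category argument is the one showing that Liouville numbers are residual \cite[Chapter 2]{Ox}.

Generic uniqueness goes back to Orlicz \cite{Or} for ordinary differential equations. It was proved by Lions \cite{Li} in the DiPerna--Lions setting, and by Bernard \cite{Be} for continuous fields and measure valued solutions. The proofs in \cite{Be} and \cite{CM} use compactness of families of solutions. We use instead the standard duality between uniqueness for a linear equation and density of the range of its formal adjoint. Related functional analytic characterizations of uniqueness are due to Bouchut and Crippa \cite{BC}.

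\subsection{Density results}

The last theorem of \cite{CM} says that the non-uniqueness phenomena found by Bru\`e, Colombo and Kumar \cite{BCK} and by Kumar \cite{Ku} occur for a dense set of fields. For a continuous field $u$, let $A_u$ be the set of points $x\in\T^d$ such that the problem
\[
\gamma'(t)=u(t,\gamma(t)),\qquad\gamma(0)=x
\]
has more than one solution.

\begin{maintheorem}[Density of counterexamples]\label{thm:den}
Let $d\ge2$.
\begin{enumerate}[label=(\roman*)]
\item Suppose that $p,q\in[1,\infty)$ satisfy
\begin{equation}\label{eq:range}
\frac1p>\frac1q+\frac1{d-1}\,\frac{p-1}{p}.
\end{equation}
Let $\Y$ be the space of divergence free fields in $L^1_tL^q_x\cap L^1_tW^{1,p}_x$, with the sum of the two norms. Then $\Y\setminus\U_q$ is dense in $\Y$.
\item Suppose that $1\le p<d$ and $0\le\alpha<1$. Let $\mathcal Z$ be the space of divergence free fields in $C([0,T]\times\T^d)\cap L^1_tW^{1,p}_x$, with the sum of the two norms. Then the fields $u\in\mathcal Z\cap C^\alpha_{t,x}$ for which $A_u$ has full measure are dense in $\mathcal Z$.
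\end{enumerate}
\end{maintheorem}

\begin{remark}
As in \cite{CM}, the examples of \cite{BCK,Ku} are the input of this theorem. They play no role in Theorems \ref{thm:ex} and \ref{thm:un}. For (i) we again overwrite the field on a short initial interval. For (ii) we keep the composition of flows of \cite[Section 2]{CM}, which appears earlier in the work of Pitcho \cite[Section 4.1]{Pi}. Pitcho also points out in his introduction that density can be obtained by modifying an example away from its singular time. Our simplification in (ii) is to make Kumar's field small by slowing down time. This replaces the truncation of his construction, the extension of flows to the singular time and the argument with regular Lagrangian flows in \cite[Section 6]{CM}.
\end{remark}

Section \ref{s:ex} contains the whole proof of Theorem \ref{thm:ex}, and Section \ref{s:un} that of Theorem \ref{thm:un}. The two parts of Theorem \ref{thm:den} are proved in Sections \ref{s:pde} and \ref{s:ode}. The four sections are independent of one another.

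\section{Residuality of non-existence}\label{s:ex}

After a standard lemma on test functions, we state the Main Proposition, deduce Theorem \ref{thm:ex} from it, and then prove it.

\subsection{A preliminary lemma}

\begin{lemma}\label{l:lip}
Let $\rho$ be a local solution of \eqref{eq:PDE} on $[0,\tau)$. Then \eqref{eq:weak} holds for every Lipschitz function $\varphi:\R\times\T^d\to\R$ that vanishes for $t\ge\tau/2$.
\end{lemma}

\begin{proof}
Mollify $\varphi$ in $(t,x)$. For small values of the parameter the mollifications vanish for $t\ge3\tau/4$, so \eqref{eq:weak} holds for them. They converge to $\varphi$ uniformly, and their first derivatives are uniformly bounded and converge to those of $\varphi$ almost everywhere. Since $\rho$ and $\rho u$ are integrable on $(0,3\tau/4)\times\T^d$, dominated convergence gives the claim.
\end{proof}

\subsection{Main Proposition and proof of Theorem \ref{thm:ex}}

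For every integer $n>1/T$ define on $\T^d$
\[
h_n(x):=\mathrm{dist}\big(x_1,\tfrac1n\Z\big),\qquad v_n:=-\nabla h_n .
\]
The function $h_n$ is Lipschitz, $0\le h_n\le\frac1{2n}$, and $|v_n|=1$ almost everywhere. Consider the open set
\[
\V_n:=\Big\{u\in L^1_tL^q_x\,:\,\int_0^{1/n}\|u(t)-v_n\|_{L^q}\,dt<\frac1{n^2}\Big\}.
\]

\begin{proposition}[Main Proposition]\label{p:main}
If $u\in\V_n$ for infinitely many $n$, then $\D_q(u)=\{0\}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:ex} assuming Proposition \ref{p:main}]
Given $u\in L^1_tL^q_x$, let $w_n$ be equal to $v_n$ for $t\le1/n$ and to $u$ for $t>1/n$. Then $w_n\in\V_n$ and
\[
\|w_n-u\|_{L^1_tL^q_x}\le\frac1n+\int_0^{1/n}\|u(t)\|_{L^q}\,dt\longrightarrow0 .
\]
Hence the open set $\bigcup_{n\ge N}\V_n$ is dense for every $N$. By Proposition \ref{p:main}, $\E_q$ is disjoint from the residual set $\bigcap_N\bigcup_{n\ge N}\V_n$.
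\end{proof}

\subsection{Proof of the Main Proposition}

Let $\rho$ be a local solution on $[0,\tau)$ with datum $\bar\rho$, and set $M:=\|\rho\|_{L^\infty(0,\tau/2;L^{q'})}$. Fix $f\in C^1(\R;[0,1])$ with $f=1$ on $(-\infty,1/2]$ and $f=0$ on $[1,\infty)$. Take $n\ge2/\tau$ such that $u\in\V_n$, and define the Lipschitz function
\[
\chi(t,x):=f\big(nt+nh_n(x)\big).
\]
Since $0\le nh_n\le1/2$, we have $\chi=1$ at $t=0$ and $\chi=0$ for $t\ge1/n$. Since $|v_n|=1$, almost everywhere
\[
L_u\chi=nf'(nt+nh_n)\,(1-u\cdot v_n)=nf'(nt+nh_n)\,(v_n-u)\cdot v_n .
\]
Let $\psi\in C^1(\T^d)$. By Lemma \ref{l:lip} we may take $\varphi=\psi\chi$ in \eqref{eq:weak}, and H\"older's inequality gives
\begin{align*}
\Big|\int_{\T^d}\bar\rho\,\psi\,dx\Big|
&=\Big|\int_0^{1/n}\!\!\int_{\T^d}\rho\,\big(\psi\,L_u\chi+\chi\,u\cdot\nabla\psi\big)\,dx\,dt\Big|\\
&\le M\|\psi\|_{L^\infty}\|f'\|_{L^\infty}\;n\int_0^{1/n}\|u(t)-v_n\|_{L^q}\,dt\\
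&\qquad+M\|\nabla\psi\|_{L^\infty}\int_0^{1/n}\|u(t)\|_{L^q}\,dt .
\end{align*}
Let $n\to\infty$ along the indices for which $u\in\V_n$. The first term is $O(1/n)$ by the definition of $\V_n$, and the second tends to $0$ because $u\in L^1_tL^q_x$. So $\int\bar\rho\,\psi\,dx=0$ for every $\psi\in C^1(\T^d)$, that is, $\bar\rho=0$. This proves Proposition \ref{p:main}, and with it Theorem \ref{thm:ex}. \qed

\begin{remark}[An explicit example]
Choose an integer $n_1>1/T$ and let $n_{k+1}:=3n_k^2$. Define
\[
u(t,\cdot):=v_{n_k}\qquad\text{for }\frac1{n_{k+1}}<t\le\frac1{n_k},
\]
and $u(t,\cdot):=v_{n_1}$ for $t>1/n_1$. This field takes only the two values $\pm(1,0,\dots,0)$. It belongs to every $\V_{n_k}$, because $2/n_{k+1}<1/n_k^2$. By Proposition \ref{p:main} with $q=\infty$, no nonzero datum in $L^1(\T^d)$ has a solution that stays bounded in $L^1(\T^d)$ for a positive time. The accumulation of finer and finer scales at $t=0$ is in the spirit of Depauw's counterexample to uniqueness \cite{De}.
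\end{remark}

\section{Residuality of uniqueness}\label{s:un}

Here too we work with test functions rather than with solutions.

\begin{proof}[Proof of Theorem \ref{thm:un}]
For $\tau\in\Q\cap(0,T)$ set
\[
\mathcal T_\tau:=C^1_c([0,\tau)\times\T^d),\qquad E_\tau:=L^1(0,\tau;L^q(\T^d)).
\]
Since $q<\infty$, the space $E_\tau$ contains a dense sequence $(g_{\tau,j})_{j\ge1}$, and its dual is $E_\tau^*=L^\infty(0,\tau;L^{q'}(\T^d))$.

\medskip

\textit{\underline{Claim}. A field $u$ belongs to $\U_q$ if and only if $L_u(\mathcal T_\tau)$ is dense in $E_\tau$ for every $\tau\in\Q\cap(0,T)$.}

\smallskip

By linearity, $u\notin\U_q$ if and only if there is a nonzero local solution with zero datum. After restricting it to a slightly shorter interval, we may assume that this solution lies in $E_\tau^*$ for a rational $\tau$. By \eqref{eq:weak}, the solutions in $E^*_\tau$ with zero datum are exactly the functionals that vanish on the subspace $L_u(\mathcal T_\tau)$. By the Hahn--Banach theorem, a nonzero such functional exists if and only if this subspace is not dense. This proves the Claim.

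\medskip

It follows that
\[
\U_q\cap\X=\bigcap_{\tau\in\Q\cap(0,T)}\ \bigcap_{j,k\ge1}\ \bigcup_{\varphi\in\mathcal T_\tau}\Big\{u\in\X\,:\,\|L_u\varphi-g_{\tau,j}\|_{E_\tau}<\frac1k\Big\}.
\]
The sets in braces, and hence their unions, are open in $\X$, because
\[
\|L_u\varphi-L_v\varphi\|_{E_\tau}\le\|\nabla\varphi\|_{L^\infty}\,d_\X(u,v).\qedhere
\]
\end{proof}

\section{Density for the continuity equation}\label{s:pde}

We use the following result, \cite[Theorem 1.1]{BCK}.

\begin{theorem}[Bru\`e, Colombo, Kumar]\label{t:bck}
Let $d\ge2$ and let $p,r\in[1,\infty)$ satisfy $\frac1p+\frac{d-1}{dr}>1$. There is a compactly supported, divergence free field $b\in C([0,1];W^{1,p}\cap L^{r'}(\R^d;\R^d))$ whose continuity equation has two different solutions in $C([0,1];L^r(\R^d))$ with the same initial datum.
\end{theorem}

\begin{proof}[Proof of Point (i) of Theorem \ref{thm:den}]
Condition \eqref{eq:range} forces $q>1$, and it is a rearrangement of the hypothesis of Theorem \ref{t:bck} with $r=q'$. Let $b$ be the field given by that theorem, supported in $\{|x|\le R\}$, and let $\theta$ be the difference of the two solutions. Then $\theta$ is a nonzero solution with zero datum. It vanishes for $|x|>R$, since $\partial_t\theta=0$ there.

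Let $u\in\Y$ and $0<\e<\min\{1,T,1/(2R)\}$. For $0\le t<\e$ and $x\in[-1/2,1/2]^d$ set
\[
w_\e(t,x):=b(t/\e,x/\e),\qquad\theta_\e(t,x):=\theta(t/\e,x/\e).
\]
Both vanish near the boundary of the cube, and we extend them periodically in $x$. For $t\ge\e$ set $w_\e:=u$. Then $w_\e\in\Y$, and $\theta_\e$ is a nonzero local solution for $w_\e$ on $[0,\e)$ with zero datum. So $w_\e\notin\U_q$. Finally, by scaling,
\[
\|w_\e-u\|_{\Y}\le C_b\big(\e^{1+d/q}+\e^{d/p}\big)+\int_0^\e\big(\|u(t)\|_{L^q}+\|u(t)\|_{W^{1,p}}\big)\,dt,
\]
which tends to $0$ with $\e$.
\end{proof}

\section{Density for the ODE}\label{s:ode}

We use the field of \cite[Theorem 1.2]{Ku}. Its smoothness for positive times is a feature of the construction in \cite{Ku}, and is recorded, for the time-reversed field, in \cite[Section 1.3]{BCK}.

\begin{theorem}[Kumar]\label{t:ku}
Let $d\ge2$, $1\le p<d$ and $0<\alpha<1$. There are $T_0>0$ and a divergence free field
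\[
b\in C([0,T_0];W^{1,p}(\T^d;\R^d))\cap C^\alpha([0,T_0]\times\T^d;\R^d),
\]
smooth on $(0,T_0]\times\T^d$, such that $A_b$ has full measure.
\end{theorem}

\begin{proof}[Proof of Point (ii) of Theorem \ref{thm:den}]
We may assume $\alpha>0$. Let $b$ be as in Theorem \ref{t:ku}.

\medskip

\textit{Step 1 (slowing down).} For $0<\e\le T_0/T$ and $t\in[0,T]$ set
\[
b_\e(t,x):=\e\,b(\e t,x).
\]
Then $b_\e\in\mathcal Z\cap C^\alpha_{t,x}$ and $\|b_\e\|_{\mathcal Z}=O(\e)$. Let $\gamma_1\ne\gamma_2$ be trajectories of $b$ with the same starting point. They differ at every positive time, since otherwise the Cauchy--Lipschitz theorem would make them coincide on $(0,T_0]$. Hence $\gamma_1(\e t)$ and $\gamma_2(\e t)$ are different trajectories of $b_\e$ on $[0,T]$, and $A_b\subseteq A_{b_\e}$.

\medskip

\textit{Step 2 (composition of flows, as in \cite{Pi,CM}).} By mollification, it suffices to approximate a smooth $u\in\mathcal Z$. Its flow $X_t$ is a smooth family of measure preserving diffeomorphisms of $\T^d$, with $X_0=\mathrm{id}$. Define
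\[
w_\e(t,\cdot):=u(t,\cdot)+\big(\nabla X_t\;b_\e(t,\cdot)\big)\circ X_t^{-1}.
\]
Since the flow and its inverse are smooth on $[0,T]\times\T^d$, we have $w_\e\in C^\alpha_{t,x}$ and $\|w_\e-u\|_{\mathcal Z}\le C_u\|b_\e\|_{\mathcal Z}\to0$. The field $w_\e$ is divergence free, because for $\psi\in C^1(\T^d)$ a change of variables gives
\[
\int_{\T^d}(w_\e-u)(t,y)\cdot\nabla\psi(y)\,dy=\int_{\T^d}b_\e(t,x)\cdot\nabla(\psi\circ X_t)(x)\,dx=0 .
\]
By the chain rule, if $\gamma$ is a trajectory of $b_\e$, then $t\mapsto X_t(\gamma(t))$ is a trajectory of $w_\e$ with the same starting point. As each $X_t$ is injective, $A_{w_\e}\supseteq A_{b_\e}\supseteq A_b$. So $A_{w_\e}$ has full measure.
\end{proof}

\end{document}
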